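\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\0}{\hat{0}}
\newcommand{\1}{\hat{1}}
\newcommand{\co}{\lessdot}
\newcommand{\ga}{\gamma}

\begin{document}

\title{Left Modularity from Lowest and Highest Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara and Thomas proved that a maximal chain of a finite bounded poset is
left modular exactly when it is the increasing chain of an interpolating
EL-labelling. We give a short, self-contained proof, assuming neither that the
poset is graded nor that it is a lattice. On either hypothesis, all maximal
chains of an interval share their lowest and highest labels, and the modular
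law turns out to describe the point at which the labels of an increasing chain
cross a given threshold. We finish by deducing, again without outside results,
that a graded poset is left modular if and only if it is supersolvable.
\end{abstract}

\maketitle

\section{Introduction}

Assigning an integer to each cover relation of a poset $P$ gives an
\emph{edge-labelling} of $P$. Such labellings were used by R.~Stanley
\cite{St} to study supersolvable lattices, and by A.~Bj\"orner \cite{Bj} and
Bj\"orner and M.~Wachs \cite{BW} to prove shellability. Our subject is the
theorem of P.~McNamara and H.~Thomas \cite{MT} that characterizes left
modularity by means of edge-labellings, and our aim is to simplify its proof.

Every poset in this paper is finite and \emph{bounded}: it has a least element
$\0$ and a greatest element $\1$. Cover relations, or \emph{edges}, are written
$y\co z$, and $[n]=\{1,\ldots,n\}$. A poset whose maximal chains all have length
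$n$ is \emph{graded of rank $n$}. Given an edge-labelling $\ga$, we read the
labels of an unrefinable chain from the bottom up, and call the chain
\emph{increasing} if they weakly increase. We call $\ga$ an
\emph{EL-labelling} if each interval has exactly one increasing maximal chain,
and this chain comes lexicographically before the other maximal chains of the
interval. If, in addition, each maximal chain of $P$ is labelled by a
permutation of $[n]$, then $\ga$ is an \emph{$S_n$ EL-labelling}.

An element $x$ of a lattice is \emph{left modular} if
$(x\vee y)\wedge z=(x\wedge z)\vee y$ whenever $y\leq z$. Lattices with a
maximal chain of such elements were studied by A.~Blass and B.~Sagan \cite{BS},
and S.-C.~Liu \cite{L} constructed EL-labellings for them. For a graded lattice,
the results of \cite{St,L,Mc} combine to show that having such a chain, having
an $S_n$ EL-labelling, and being supersolvable are all equivalent. The next two
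definitions, both from \cite{MT}, extend the first two of these properties to
arbitrary bounded posets.

\begin{definition}
An EL-labelling $\ga$ is \emph{interpolating} if, whenever $y\co u\co z$ and
$\ga(y,u)\geq\ga(u,z)$, the labels on the increasing chain of $[y,z]$ strictly
increase, beginning with $\ga(u,z)$ and ending with $\ga(y,u)$.
\end{definition}

\begin{example}
In the pentagon, label the chain $\0\co a\co b\co\1$ by $1,2,3$ and the chain
$\0\co c\co\1$ by $3,1$. This is an interpolating EL-labelling. The two chains
have different sets of labels, but their lowest labels agree, as do their
highest.
\end{example}

\begin{definition}
An element $x$ of $P$ is \emph{viable} if it has a join and a meet with every
element of $P$ and, for all $y\leq z$, the elements
\begin{align*}
(x\vee y)\wedge_y z&=\max\{u\in[y,z]\mid u\leq x\vee y\},\\
(x\wedge z)\vee^z y&=\min\{u\in[y,z]\mid u\geq x\wedge z\}
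\end{align*}
exist, where $\max$ and $\min$ denote greatest and least elements. It is
\emph{left modular} if, moreover, these two elements are always equal. A chain
is viable or left modular if all its elements are, and $P$ is left modular if it
has a left modular maximal chain.
\end{definition}

Spelled out, $x$ is left modular exactly when its joins and meets exist and
every interval $[y,z]$ contains an element $p$ such that, for all $u\in[y,z]$,
\begin{equation}\label{eq:mod}
u\leq p\iff u\leq x\vee y,\qquad\qquad u\geq p\iff u\geq x\wedge z.
\end{equation}
We will use the definition in this form. The main result of \cite{MT} consists
of the following two statements.

\begin{theorem}[McNamara and Thomas]\label{thm:forward}
Every left modular maximal chain of a bounded poset $P$ is the increasing
maximal chain of some interpolating EL-labelling of $P$.
\end{theorem}

\begin{theorem}[McNamara and Thomas]\label{thm:converse}
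For every interpolating EL-labelling of a bounded poset $P$, the increasing
maximal chain of $P$ is left modular.
\end{theorem}

One idea proves both. For an integer $t$, call an unrefinable chain
\emph{$t$-low} if all its labels are at most $t$, and \emph{$t$-high} if all its
labels exceed $t$; a one-element chain is both. The right-hand sides in
\eqref{eq:mod} will say that the chains from $y$ to $u$ are low and that the
chains from $u$ to $z$ are high. The element $p$ is then the place where the
increasing chain of $[y,z]$ changes from low to high.

The proof of Theorem~\ref{thm:forward} in \cite{MT} shows that left modular
maximal chains pass to intervals and that the resulting labellings are
compatible with restriction, and then argues by induction. We need none of
these steps. The proof of Theorem~\ref{thm:converse} in \cite{MT} first
establishes viability and then rules out a failure of the modular law by a
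separate argument. Here the two are read off together from a single lemma.

Several ingredients come from earlier work. The labelling in
Section~\ref{sec:forward} is that of \cite{L,MT}. For a single edge of a
lattice, Lemma~\ref{lem:dictionary} amounts to a criterion of Liu and Sagan
\cite[Theorem~1.4]{LS}; see A.~Segovia \cite{Se} for a related characterization
by labellings. In the lattice case, R.~Woodroofe \cite[Lemma~2.4]{Wo} describes
the increasing chains as we do, with an inductive proof. The covering step in
Lemma~\ref{lem:norepeat} also occurs in \cite[Lemma~2.4]{MT}, and the
straightening in Lemma~\ref{lem:extremes} is that of
\cite[Lemmas~3.1 and~3.2]{MT}. Cutting an increasing chain at a threshold is
used in \cite[Lemmas~3.3 and~3.5]{MT} to construct $x\wedge z$; our saving comes
from characterizing the cut point from both sides in every interval. None of
these results is assumed below.

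Sections~\ref{sec:forward} and~\ref{sec:converse} prove
Theorems~\ref{thm:forward} and~\ref{thm:converse}, independently of each other.
Section~\ref{sec:graded} is a supplement that recovers the supersolvability
theorem of \cite{MT} for graded posets.

\section{Proof of Theorem \ref{thm:forward}}\label{sec:forward}

Fix a left modular maximal chain $M:\0=x_0\co x_1\co\cdots\co x_n=\1$. We will
define a labelling, determine when a chain is low or high, and check that labels
do not repeat. The theorem will follow directly.

For $y\leq z$, let $p_i(y,z)$ be the element $p$ of \eqref{eq:mod} for $x=x_i$.
Since $x_i\vee y$ weakly increases with $i$, from $y$ to $\1$, we have
\[
y=p_0(y,z)\leq p_1(y,z)\leq\cdots\leq p_n(y,z)=z.
\]
Note also that $p_i(\0,\1)=x_i$. For an edge $y\co z$, let $\ga(y,z)\in[n]$ be
the least $i$ with $p_i(y,z)=z$.

\begin{lemma}\label{lem:dictionary}
Let $C$ be a maximal chain of $[y,z]$, and let $0\leq i\leq n$.
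\begin{enumerate}
\item[(a)] $C$ is $i$-low if and only if $z\leq x_i\vee y$, and $C$ is $i$-high
if and only if $y\geq x_i\wedge z$.
\item[(b)] For $u\in C$, the part of $C$ below $u$ is $i$-low if and only if
$u\leq p_i(y,z)$, and the part above $u$ is $i$-high if and only if
$u\geq p_i(y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\co z$, then $p_i(y,z)$ is $z$ when $\ga(y,z)\leq i$ and is $y$ otherwise,
so (a) is \eqref{eq:mod} with $u=z$ and with $u=y$. In general, rewrite the two
inequalities in (a) as $x_i\vee y=x_i\vee z$ and $x_i\wedge y=x_i\wedge z$. An
order-preserving map takes equal values at the ends of $C$ exactly when it takes
equal values at the ends of each edge of $C$, so (a) follows from the case of an
edge. For (b), apply (a) to the two parts of $C$ and use \eqref{eq:mod}.
\end{proof}

\begin{lemma}\label{lem:norepeat}
No label occurs twice on an unrefinable chain.
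\end{lemma}

\begin{proof}
Let $y\co z\leq y'\co z'$ with $\ga(y,z)=i$, and put $w=x_i\wedge z$.
Lemma~\ref{lem:dictionary}(a) gives $x_{i-1}\wedge z\leq y$ and $w\nleq y$, so
$w\nleq x_{i-1}$. As $x_{i-1}\co x_i$, this forces $x_{i-1}\vee w=x_i$. Since
$w\leq y'$, we get $x_{i-1}\vee y'=x_i\vee y'$. By
Lemma~\ref{lem:dictionary}(a), the edge $y'\co z'$ is therefore $i$-low only if
it is $(i-1)$-low, so its label is not $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
Fix $y<z$, write $p_i=p_i(y,z)$, and choose a maximal chain $C$ of $[y,z]$
through all the $p_i$. By Lemma~\ref{lem:dictionary}(b), each edge of $C$
between $p_{i-1}$ and $p_i$ has label $i$, and by Lemma~\ref{lem:norepeat} there
is at most one such edge. So $C=\{p_0,\ldots,p_n\}$, and its labels strictly
increase. For the interval $[\0,\1]$, this chain is $M$.

Any increasing maximal chain of $[y,z]$ has, for each $i$, an element below
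which it is $i$-low and above which it is $i$-high. By
Lemma~\ref{lem:dictionary}(b) that element is $p_i$, so the chain is $C$.

Suppose another maximal chain first leaves $C$ by an edge $w\co v$, where $C$
takes the edge $w\co p_i$ with label $i$. If $\ga(w,v)\leq i$, then this other
chain is $i$-low below $v$, so $w<v\leq p_i$ by Lemma~\ref{lem:dictionary}(b).
This gives $v=p_i$, a contradiction. Hence $C$ is lexicographically first, and
$\ga$ is an EL-labelling.

Finally, the inequalities in Lemma~\ref{lem:dictionary}(a) depend only on the
ends of the chain, so all maximal chains of $[y,z]$ have the same lowest label
and the same highest label. If $y\co u\co z$ and $\ga(y,u)\geq\ga(u,z)$, then
$C$ must therefore begin with $\ga(u,z)$ and end with $\ga(y,u)$. Thus $\ga$ is
interpolating.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Now let $\ga$ be any interpolating EL-labelling of $P$. This time we begin with
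the lowest and highest labels, and work back to \eqref{eq:mod}. Observe that
increasing chains increase strictly: two consecutive edges with equal labels
would form the increasing chain of their interval, contrary to the
interpolating condition.

\begin{lemma}\label{lem:extremes}
All maximal chains of an interval $[y,z]$, $y<z$, have the same lowest label and
the same highest label.
\end{lemma}

\begin{proof}
A maximal chain that is not increasing contains some $a\co b\co c$ with
$\ga(a,b)>\ga(b,c)$. Replace these two edges by the increasing chain of $[a,c]$,
whose labels rise from $\ga(b,c)$ to $\ga(a,b)$. The new chain has the same
lowest and highest labels as the old one, and is lexicographically earlier.
Since $P$ is finite, repeating this step leads to the increasing chain of
$[y,z]$.
\end{proof}

Fix an integer $t$. Call an interval \emph{low} if its maximal chains are
$t$-low, and \emph{high} if they are $t$-high. By Lemma~\ref{lem:extremes} it is
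enough to test one chain. Hence, for $y\leq u\leq z$, the interval $[y,z]$ is
low if and only if both $[y,u]$ and $[u,z]$ are low, and likewise for high.

Every interval $[y,z]$ contains exactly one element $p$ with $[y,p]$ low and
$[p,z]$ high. Indeed, the increasing chain of $[y,z]$ contains exactly one, and
any such $p$ lies on that chain, because the increasing chains of $[y,p]$ and
$[p,z]$ join to form an increasing chain. Denote this element by $p(y,z)$.

\begin{lemma}\label{lem:cut}
For all $u\in[y,z]$,
\[
u\leq p(y,z)\iff [y,u]\text{ is low},\qquad\qquad
u\geq p(y,z)\iff [u,z]\text{ is high}.
\]
\end{lemma}

\begin{proof}
The forward implications hold because being low and being high pass to
subintervals. If $[y,u]$ is low, put $q=p(u,z)$. Then $[y,q]$ is low and $[q,z]$
is high, so $p(y,z)=q\geq u$. If $[u,z]$ is high, the same reasoning with
$q=p(y,u)$ gives $p(y,z)=q\leq u$.
\end{proof}

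\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $x$ lie on the increasing maximal chain of $P$. As its labels strictly
increase, we can choose $t$ so that $x=p(\0,\1)$. Each equivalence below is an
instance of Lemma~\ref{lem:cut}. For all $u,y,z\in P$,
\begin{gather*}
u\geq x\text{ and }u\geq y\iff [u,\1]\text{ is high and }u\geq y
 \iff u\geq p(y,\1),\\
u\leq x\text{ and }u\leq z\iff [\0,u]\text{ is low and }u\leq z
 \iff u\leq p(\0,z).
\end{gather*}
So $x\vee y=p(y,\1)$ and $x\wedge z=p(\0,z)$ exist. Consequently, for
$y\leq u\leq z$,
\begin{gather*}
u\leq p(y,z)\iff [y,u]\text{ is low}\iff u\leq x\vee y,\\
u\geq p(y,z)\iff [u,z]\text{ is high}\iff u\geq x\wedge z.
\end{gather*}
This is \eqref{eq:mod}, so $x$ is viable and left modular.
\end{proof}

\begin{remark}
An edge $y\co z$ has label at most $t$ exactly when $[y,z]$ is low, that is,
when $z\leq p(\0,\1)\vee y$. So $\ga$ is determined by its increasing maximal
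chain and the labels on that chain, which recovers
\cite[Proposition~3.7]{MT}.
\end{remark}

\begin{remark}
In categorical terms, the low and high intervals form a factorization system on
$P$, and Lemma~\ref{lem:cut} is the standard lifting property of such a system.
See \cite{FO} for factorization systems on finite lattices.
\end{remark}

\section{Supersolvability of Graded Posets}\label{sec:graded}

For a viable maximal chain $M$ and any chain $c$ of $P$, let $R_M(c)$ be the
smallest induced subposet that contains $M$ and $c$, and that contains
$(x\vee y)\wedge_y z$ and $(x\wedge z)\vee^z y$ whenever $x\in M$ and $y\leq z$
lie in it. Following \cite{MT}, we call $P$ \emph{supersolvable} if $M$ can be
chosen so that every $R_M(c)$ is a distributive lattice.

The proof of the next theorem in \cite{MT} takes distributivity from \cite{Mc}.
We verify it directly. Modelling the lattice generated by two chains on a
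lattice of sets is an idea of G.~Birkhoff \cite{Bi}, used in this context in
\cite{St,Mc}. For lattices, proofs that avoid labellings have been given by
Thomas \cite{Th} and by S.~Foldes and Woodroofe \cite{FW}.

\begin{theorem}[McNamara and Thomas]\label{thm:graded}
For a bounded graded poset $P$ of rank $n$, these conditions are equivalent:
\begin{enumerate}
\item $P$ admits an $S_n$ EL-labelling;
\item $P$ is left modular;
\item $P$ is supersolvable.
\end{enumerate}
\end{theorem}

\begin{proof}
Under an $S_n$ EL-labelling, all maximal chains of $[y,z]$ carry the same set of
distinct labels, as we see by extending them in a fixed way to $\0$ and $\1$.
Such a labelling is therefore interpolating, and Theorem~\ref{thm:converse}
gives $(1)\Rightarrow(2)$. Conversely, the labelling of
Section~\ref{sec:forward} takes values in $[n]$, so Theorem~\ref{thm:forward}
and Lemma~\ref{lem:norepeat} give $(2)\Rightarrow(1)$.

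For $(2)\Rightarrow(3)$, keep the notation of Section~\ref{sec:forward}, and let
$S(z)$ be the set of labels on any maximal chain of $[\0,z]$. If $y<z$, then
$S(y)\subsetneq S(z)$, and the maximal chains of $[y,z]$ carry the labels
$S(z)\setminus S(y)$. So Lemma~\ref{lem:dictionary}(b) says that, for
$u\in[y,z]$,
\begin{equation}\label{eq:sets}
u=p_i(y,z)\iff S(u)=S(y)\cup(S(z)\cap[i]).
\end{equation}
We may assume that $c$ has the form $\0=c_0<\cdots<c_k=\1$. Put
$B_j=S(c_j)\setminus S(c_{j-1})$, and let $D$ consist of those $I\subseteq[n]$
such that $S(c_j)\cap[a]\subseteq I$ whenever $a\in I\cap B_j$. This family
contains every $[i]$ and every $S(c_j)$. It is closed under union and
intersection, so it is a distributive lattice. We will show that
$R_M(c)\cong D$.

Given $I\in D$, let $a_j$ be the largest element of $I\cap B_j$, or $0$ if there
is none, and define
\[
e_0=\0,\qquad e_j=p_{a_j}(e_{j-1},c_j)\quad(1\leq j\leq k),\qquad e(I)=e_k.
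\]
Then $e_j\leq c_j$ and $e(I)\in R_M(c)$. By \eqref{eq:sets} and induction,
\[
S(e_j)=(I\cap S(c_{j-1}))\cup(S(c_j)\cap[a_j])=I\cap S(c_j),
\]
so $S(e(I))=I$. Each $a_j$ weakly increases with $I$, and
$p_i(y,z)=(x_i\wedge z)\vee^z y$ weakly increases with $i$ and $y$, so $e$ is
order-preserving. As $S$ is also order-preserving, $e$ is an isomorphism from
$D$ onto $e(D)$.

It remains to see that $R_M(c)\subseteq e(D)$. For $I=S(c_j)$, the element
$e_j\leq c_j$ has the same label set as $c_j$ and so equals it; all later $a$'s
vanish, whence $e(I)=c_j$. Next, if $I\subseteq J$ in $D$, then
$K=I\cup(J\cap[i])$ lies in $D$ between $I$ and $J$, and \eqref{eq:sets} gives
$p_i(e(I),e(J))=e(K)$. So $e(D)$ contains $c$ and is closed under every $p_i$.
In particular it contains each $x_i=p_i(c_0,c_k)$, and the inclusion follows.

For $(3)\Rightarrow(2)$ we argue as in \cite{MT}. Let $x\in M$ and $y\leq z$,
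and put $R=R_M(\{y,z\})$. Since $\0,\1\in R$, the elements $x\vee y$ and
$x\wedge z$ belong to $R$, so they are also the join and meet taken in $R$. The
meet of $x\vee y$ and $z$ in $R$ lies above $y$, hence below
$(x\vee y)\wedge_y z$, and equals the latter because that element is in $R$.
Dually, the join of $x\wedge z$ and $y$ in $R$ is $(x\wedge z)\vee^z y$. The two
are equal because $R$ is distributive.
\end{proof}

\begin{remark}
If $P$ is a lattice, then $e(I)\vee e(J)$ lies below $e(I\cup J)$ and its label
set contains $I\cup J$, so the two elements coincide; meets behave dually. Thus
$R_M(c)$ is the sublattice generated by $M$ and $c$, and we obtain
supersolvability in the original sense of \cite{St}.
\end{remark}

\end{document}
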